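\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\Hh}{{\mathcal H}}
\renewcommand{\bar}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheoremstyle{colon}{\medskipamount}{\medskipamount}{}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewenvironment{proof}{\par\noindent{\bf Proof:} }%
  {\ \rule{4pt}{4pt}\par\medskip}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf Harmonic forms on nearly K\"ahler\\[2mm]
6-manifolds via the structure equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
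\end{center}

\begin{center}
\begin{minipage}{0.75\linewidth}
\small
{\bf Abstract}\\
Let $M$ be a compact nearly K\"ahler 6-manifold. Verbitsky proved
that the Hodge components of a harmonic form on $M$ are harmonic,
and that only the types $(p,p)$, $(2,1)$ and $(1,2)$ occur. We give
a short proof which uses nothing but the two structure equations,
linear algebra and Stokes' formula. Closed forms of type $(1,1)$
or $(2,1)$ are automatically coclosed, and a harmonic 2-form, or
a harmonic 3-form with $*\gamma=\ii\gamma$, is brought to this type
by subtracting an explicit exact form.
\end{minipage}
\end{center}

{\small\tableofcontents}

\section{Introduction}

\subsection{Nearly K\"ahler 6-manifolds}

An {\bf $SU(3)$-structure} on a 6-manifold $M$ consists of an almost
complex structure $I$, a Hermitian form $\omega$ and a $(3,0)$-form
$\Omega$, which can be written locally as
\begin{equation}\label{eq:frame}
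\omega=\frac{\ii}{2}\sum_{j=1}^3\xi_j\wedge\bar\xi_j,\qquad
\Omega=\xi_1\wedge\xi_2\wedge\xi_3
\end{equation}
for some frame $\xi_1,\xi_2,\xi_3$ in $\Lambda^{1,0}(M)$.
The strictly nearly K\"ahler 6-manifolds of A.~Gray (\cite{Gray})
have the following standard description, which is also the
definition adopted in \cite{V}.

\begin{definition}
A 6-manifold with an $SU(3)$-structure is {\bf nearly K\"ahler} if,
for some real constant $\lambda\neq0$,
\begin{equation}\label{eq:NKlambda}
d\omega=3\lambda\Re\Omega,\qquad d\Im\Omega=-2\lambda\omega^2.
\end{equation}
\end{definition}

The length of $\Omega$ in \eqref{eq:frame} is the only one compatible
with \eqref{eq:NKlambda}: differentiating $\omega\wedge\Im\Omega=0$,
one gets $3\Re\Omega\wedge\Im\Omega=2\omega^3$.

Replacing $(\omega,\Omega)$ by $(\lambda^2\omega,\lambda^3\Omega)$
changes neither $I$ nor the harmonic forms, so we assume that
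$\lambda=1$. The forms $\Re\Omega$ and $\omega^2$ are exact, hence
closed, and we have
\begin{equation}\label{eq:NK}
d\omega=3\Re\Omega,\quad d\Re\Omega=0,\quad
d\Im\Omega=-2\omega^2,\quad d(\omega^2)=0.
\end{equation}

\subsection{The Hodge decomposition and its earlier proofs}

Let $M$ be a compact nearly K\"ahler 6-manifold. Denote by $\Hh^i(M)$
and $\Hh^{p,q}(M)$ the spaces of complex-valued harmonic forms of
degree $i$ and of type $(p,q)$. M.~Verbitsky
(\cite[Theorem 6.2]{V}) proved that
\[
\Hh^i(M)=\bigoplus_{p+q=i}\Hh^{p,q}(M),
\]
where the only summands which can be non-zero are
$\Hh^{p,p}(M)$, $\Hh^{2,1}(M)$ and $\Hh^{1,2}(M)$.
We know of three approaches to this theorem.

\begin{enumerate}
\item The argument of \cite{V} establishes K\"ahler identities for the
four Hodge components of $d$, computes their commutators with the
adjoint operators, and compares the resulting Laplacians.
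Albanese, Karigiannis, Mart\'in-Merch\'an and Milivojevi\'c
(\cite{AKMM}) extended this method to all dimensions.

\item L.~Foscolo (\cite[Section 3]{Fos}) deduced the theorem from
decompositions of the spaces of forms, which come from the mapping
properties of an elliptic operator of Dirac type.

\item O.~Hijazi (\cite{Hij}) showed that on a compact manifold the
Clifford product of a real Killing spinor and a harmonic form
(of degree other than $0$ and $\dim M$) vanishes. This gives the types
of harmonic forms on $M$; for the same remark in nearly parallel
$G_2$-geometry, credited to P.-A.~Nagy and U.~Semmelmann, see \cite{DS}.
The deduction is brief, but it requires the construction of a Killing
spinor from \eqref{eq:NKlambda} (\cite{Gru}, \cite{Bar}), the Dirac
eigenvalue estimate coming from the Lichnerowicz formula (\cite{Fri}),
and a translation of Clifford multiplication into Hodge types.
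\end{enumerate}

\subsection{Harmonic forms and closed forms of pure type}

In this paper the theorem is derived directly from \eqref{eq:NK}
(Theorem~\ref{thm:main}). We use no connections, curvature, spinors,
K\"ahler identities or elliptic theory. Apart from Stokes' formula,
the only result quoted is the formula for the Hodge star on a
Hermitian vector space.

The proof has two steps. In Section~\ref{sec:closed} we check that
closed forms of type $(1,1)$, and closed forms of type $(3,0)+(2,1)$,
are primitive and coclosed. In Section~\ref{sec:harm} we take a
harmonic 2-form, or a harmonic 3-form with $*\gamma=\ii\gamma$, and
subtract an exact form so that the difference has one of these types.
The difference is then harmonic, hence the exact form was zero.
Harmonic 1-forms are excluded by one more integration by parts.

The statement about closed $(1,1)$-forms is known; see R.~Bryant's
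paper \cite{Bry}. The idea of reaching the required type by splitting
off exact forms comes from \cite{Fos}, which is the closest earlier
work. There the exact part is obtained from the Dirac-type operator.
The new observation is that no differential equation has to be solved:
for a harmonic form, the exact part is found by inverting an
isomorphism of vector bundles. The vanishing of $\Hh^1(M)$ is
classical, since $M$ is Einstein with positive scalar curvature
(\cite{Gray}); we prove it without using this fact.

\section{Linear algebra of $SU(3)$-structures}

All statements in this section are standard and hold pointwise on any
6-manifold with an $SU(3)$-structure.

\subsection{The Hodge star operator}

We orient $M$ by $\omega^3$ and extend $*$ complex-linearly. A form
$\eta$ of degree $k\leq3$ is {\bf primitive} if
$\eta\wedge\omega^{4-k}=0$. The bundle of primitive $(p,q)$-forms is
denoted by $\Lambda^{p,q}_0(M)$. For $\eta\in\Lambda^{p,q}_0(M)$,
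$k=p+q$ and $0\leq j\leq 3-k$, Weil's formula
(\cite[Proposition 1.2.31]{Huy}) reads
\[
*(\omega^j\wedge\eta)=(-1)^{k(k+1)/2}(\ii)^{p-q}
\frac{j!}{(3-k-j)!}\,\omega^{3-k-j}\wedge\eta.
\]
Applied to the terms of the Lefschetz decomposition in degrees
1, 2 and 3, it gives the following.

\begin{claim}\label{cl:star}\
\begin{description}
\item[(i)] If $u,v$ are real 1-forms and $u+\ii v$ has type $(1,0)$,
then $|u|=|v|$, $*u=\frac12v\wedge\omega^2$ and
$*v=-\frac12u\wedge\omega^2$.

\item[(ii)] Every 2-form is an orthogonal sum
\begin{equation}\label{eq:2form}
\alpha=\tau+\beta+f\omega,\qquad
\tau\in\Lambda^{2,0}(M)\oplus\Lambda^{0,2}(M),\quad
\beta\in\Lambda^{1,1}_0(M).
\end{equation}
One has $\alpha\wedge\omega^2=f\omega^3$ and
$*\alpha=(\tau-\beta)\wedge\omega+\frac12f\omega^2$.

\item[(iii)] On 3-forms, $*^2=-1$. The $\ii$-eigenbundle of $*$ is
\[
\Lambda^{2,1}_0(M)\ \oplus\ \omega\wedge\Lambda^{0,1}(M)\ \oplus\
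\Lambda^{0,3}(M),
\]
and the $(-\ii)$-eigenbundle is its complex conjugate.
\end{description}
\end{claim}

\subsection{Multiplication by $\Re\Omega$}

\begin{claim}\label{cl:mult}\
\begin{description}
\item[(i)] The map $u\mapsto u\wedge\Re\Omega$ is an isomorphism from
real 1-forms to real forms of type $(3,1)+(1,3)$.

\item[(ii)] For a real 2-form $\alpha$ written as in \eqref{eq:2form},
$|\alpha\wedge\Re\Omega|^2=2|\tau|^2$. In particular,
$\alpha\wedge\Re\Omega=0$ if and only if $\alpha$ has type $(1,1)$.
\end{description}
\end{claim}

\begin{proof}
We have $u\wedge\Re\Omega=\Re(u^{0,1}\wedge\Omega)$, and multiplication
by $\Omega$ identifies $\Lambda^{0,1}(M)$ with $\Lambda^{3,1}(M)$.
This gives (i). For (ii), write $\tau=\sigma+\bar\sigma$ with $\sigma$
of type $(2,0)$. Then
$\alpha\wedge\Re\Omega=
\frac12(\sigma\wedge\bar\Omega+\bar\sigma\wedge\Omega)$.
Since $|\xi_j|^2=2$, the two forms in brackets, which are orthogonal,
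each have square norm $8|\sigma|^2$. Hence
$|\alpha\wedge\Re\Omega|^2=4|\sigma|^2=2|\tau|^2$.
\end{proof}

\section{Closed forms of pure Hodge type}\label{sec:closed}

In this section $M$ is a nearly K\"ahler 6-manifold, not necessarily
compact.

\subsection{Closed $(1,1)$-forms}

\begin{proposition}\label{pr:11}
A closed $(1,1)$-form $\beta$ is primitive and coclosed.
\end{proposition}

\begin{proof}
For reasons of type, $\beta\wedge\Re\Omega=\beta\wedge\Im\Omega=0$.
Differentiating the second product, we get $\beta\wedge\omega^2=0$.
Therefore $*\beta=-\beta\wedge\omega$, and
$d{*}\beta=-3\beta\wedge\Re\Omega=0$.
\end{proof}

\subsection{The Nijenhuis operator on $(2,0)$-forms}

As on any almost complex manifold,
$d=N+\partial+\bar\partial+\bar N$, where the four terms are
derivations of bidegrees $(2,-1)$, $(1,0)$, $(0,1)$, $(-1,2)$.
The operators $N$, $\bar N$ kill functions, so they are
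$C^\infty(M)$-linear. The differential of a $(2,0)$-form $\sigma$ has
no $(0,3)$-part, and its $(1,2)$-part is $\bar N\sigma$.

\begin{claim}\label{cl:N}
The operator $\bar N$ is a bundle isomorphism from $\Lambda^{2,0}(M)$
onto $\omega\wedge\Lambda^{0,1}(M)$.
\end{claim}

\begin{proof}
Choose a frame \eqref{eq:frame}. Differentiating
$\xi_1\wedge\Omega=0$, we obtain
\[
d\xi_1\wedge\Omega=\xi_1\wedge d\Omega=-2\ii\xi_1\wedge\omega^2
=-\ii\bar\xi_2\wedge\bar\xi_3\wedge\Omega.
\]
This means that $\bar N\xi_1=-\ii\bar\xi_2\wedge\bar\xi_3$, and the same
holds after a cyclic permutation of the indices. By the Leibniz rule,
\[
\bar N(\xi_2\wedge\xi_3)=
-\ii(\xi_2\wedge\bar\xi_2+\xi_3\wedge\bar\xi_3)\wedge\bar\xi_1
=-2\,\omega\wedge\bar\xi_1.
\]
Permuting the indices again, we see that $\bar N$ maps a frame of
$\Lambda^{2,0}(M)$ to a frame of $\omega\wedge\Lambda^{0,1}(M)$.
\end{proof}

\subsection{Closed forms of type $(3,0)+(2,1)$}

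\begin{proposition}\label{pr:21}
A closed form $\gamma\in\Lambda^{3,0}(M)\oplus\Lambda^{2,1}(M)$ has
type $(2,1)$, and is primitive and coclosed.
\end{proposition}

\begin{proof}
For any $(2,0)$-form $\sigma$ we have $\sigma\wedge\gamma=0$, hence
\[
0=d\sigma\wedge\gamma=\bar N\sigma\wedge\gamma.
\]
By Claim~\ref{cl:N}, the $(3,2)$-form $\omega\wedge\gamma$ has zero
product with all $(0,1)$-forms. Therefore $\omega\wedge\gamma=0$.
Differentiating this, we get $\Re\Omega\wedge\gamma=0$, that is,
$\gamma^{3,0}=0$. Thus $\gamma\in\Lambda^{2,1}_0(M)$, and
$*\gamma=\ii\gamma$ is closed.
\end{proof}

\section{Harmonic forms on compact nearly K\"ahler manifolds}
\label{sec:harm}

From now on $M$ is a compact nearly K\"ahler 6-manifold. By Stokes'
formula, a form on $M$ is harmonic if and only if it is closed and
coclosed, and an exact harmonic form is zero.

\subsection{Harmonic 2-forms}

\begin{proposition}\label{pr:H2}
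Every harmonic 2-form $\alpha$ has type $(1,1)$.
\end{proposition}

\begin{proof}
We may assume that $\alpha$ is real, and write it as in
\eqref{eq:2form}. Claim~\ref{cl:star}~(ii) and the equation
$d\Im\Omega=-2\omega^2$ give
\[
\alpha\wedge\omega+*\alpha
=2\tau\wedge\omega+\tfrac32f\omega^2
=\Big(2\tau\wedge\omega+\tfrac34df\wedge\Im\Omega\Big)
-\tfrac34d(f\Im\Omega).
\]
The form in brackets is real, of type $(3,1)+(1,3)$. By
Claim~\ref{cl:mult}~(i), it equals $3u\wedge\Re\Omega$ for a unique
real 1-form $u$. Applying $d$ and using $d\alpha=d{*}\alpha=0$, we obtain
\[
3\alpha\wedge\Re\Omega=3\,du\wedge\Re\Omega.
\]
By Claim~\ref{cl:mult}~(ii), the closed form $\alpha-du$ has type
$(1,1)$. It is harmonic by Proposition~\ref{pr:11}. Hence $du$ is
harmonic, and $du=0$.
\end{proof}

\subsection{Harmonic 3-forms}

\begin{proposition}\label{pr:H3}
Every harmonic 3-form $\gamma$ with $*\gamma=\ii\gamma$ has type
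$(2,1)$.
\end{proposition}

\begin{proof}
By Claim~\ref{cl:star}~(iii),
$\gamma=\gamma_0+\omega\wedge\theta+f\bar\Omega$, where $\gamma_0$ has
type $(2,1)$, $\theta$ has type $(0,1)$, and $f$ is a complex function.
Since
\[
d\big(\tfrac23f\omega\big)=\tfrac23\,\omega\wedge df+f\Omega+f\bar\Omega,
\]
the form $\gamma-d(\frac23f\omega)$ has no $(0,3)$-part, and its
$(1,2)$-part is $\omega\wedge(\theta-\frac23\bar\partial f)$.
By Claim~\ref{cl:N}, this $(1,2)$-part equals $\bar N\sigma$ for a
unique $(2,0)$-form $\sigma$. Then
\[
\gamma-d\big(\tfrac23f\omega+\sigma\big)
\]
is a closed form of type $(3,0)+(2,1)$. By Proposition~\ref{pr:21},
it is harmonic and has type $(2,1)$. Hence
$d(\frac23f\omega+\sigma)$ is harmonic, and therefore zero.
\end{proof}

\subsection{Harmonic 1-forms}

\begin{proposition}\label{pr:H1}
Every harmonic 1-form $u$ vanishes.
\end{proposition}

\begin{proof}
We may assume that $u$ is real. Let $v$ be the real 1-form such that
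$u+\ii v$ has type $(1,0)$, and write $dv=\tau+\beta+f\omega$ as in
\eqref{eq:2form}. Since $dv\wedge\omega^2=2\,d{*}u=0$, we have $f=0$.

The imaginary part of $(u+\ii v)\wedge\Omega=0$ is
$v\wedge\Re\Omega=-u\wedge\Im\Omega$. Differentiating it and using
$du=0$, we get
\[
dv\wedge\Re\Omega=-2u\wedge\omega^2=4\,{*}v.
\]
By Claim~\ref{cl:mult}~(ii), $|\tau|^2=8|v|^2$. Now
Claim~\ref{cl:star}~(ii) and Stokes' formula give, for the $L^2$-norms,
\[
8\|v\|^2-\|\beta\|^2=\int_Mdv\wedge dv\wedge\omega
=3\int_Mv\wedge dv\wedge\Re\Omega=12\|v\|^2.
\]
Therefore $v=0$, and $u=0$.
\end{proof}

\subsection{The Hodge decomposition}

\begin{theorem}[{\cite[Theorem 6.2, Remark 6.4]{V}}]\label{thm:main}
On a compact nearly K\"ahler 6-manifold $M$,
\[
\Hh^i(M)=\bigoplus_{p+q=i}\Hh^{p,q}(M)\qquad\text{for all } i,
\]
and $\Hh^{p,q}(M)$ can be non-zero only for $p=q$ or
$\{p,q\}=\{1,2\}$. Harmonic forms of degrees 2 and 3 are primitive,
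and harmonic forms $\eta$ of degrees 3 and 4 satisfy
$\eta\wedge\omega=0$.
\end{theorem}

\begin{proof}
Functions have type $(0,0)$. By Propositions~\ref{pr:H1}
and~\ref{pr:H2}, $\Hh^1(M)=0$ and $\Hh^2(M)=\Hh^{1,1}(M)$. The operator
$*$ preserves harmonicity, so $\Hh^3(M)$ is the sum of its two
eigenspaces, which are complex conjugate. By Proposition~\ref{pr:H3},
$\Hh^3(M)=\Hh^{2,1}(M)\oplus\Hh^{1,2}(M)$. Since $*$ maps type $(p,q)$
to type $(3-q,3-p)$, we also get $\Hh^4(M)=\Hh^{2,2}(M)$, $\Hh^5(M)=0$
and $\Hh^6(M)=\Hh^{3,3}(M)$.

Primitivity in degrees 2 and 3 follows from Propositions~\ref{pr:11}
and~\ref{pr:21}; in degree 3 it means that $\eta\wedge\omega=0$.
Finally, a harmonic 4-form is $\eta=*\beta=-\beta\wedge\omega$ with
$\beta\in\Hh^{1,1}(M)$, and $\eta\wedge\omega=-\beta\wedge\omega^2=0$.
\end{proof}

The description of harmonic forms from which the theorem is deduced in
\cite{V} now follows from it.

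\begin{corollary}
A form on $M$ is harmonic if and only if it is annihilated by each of
$N$, $\partial$, $\bar\partial$, $\bar N$ and by their adjoints.
\end{corollary}

\begin{proof}
If these eight operators kill a form, so do $d$ and $d^*$. For the
converse, by Theorem~\ref{thm:main} it suffices to consider a harmonic
form $\eta$ of pure type. The four terms of $d\eta=0$ have different
types, so each of them vanishes. The same applies to $d^*\eta=0$.
\end{proof}

\begin{remark}
By Propositions~\ref{pr:11} and~\ref{pr:21}, $\Hh^{1,1}(M)$ and
$\Hh^{2,1}(M)$ are the spaces of all closed forms of these types. In
particular, they are determined by $I$ alone. That the bigrading on
cohomology does not depend on the metric was shown by Cirici and Wilson
(\cite[Corollary 6.11]{CW}).
\end{remark}

\section{Appendix: nearly K\"ahler orbifolds}

As in \cite{V}, Theorem~\ref{thm:main} also holds for compact nearly
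K\"ahler orbifolds. The computations of Section~\ref{sec:closed} are
local and can be made in orbifold charts. The auxiliary forms $u$, $f$,
$\sigma$, $v$ in Section~\ref{sec:harm} are uniquely determined by the
given harmonic form and the $SU(3)$-structure. They are therefore
invariant under the local groups and defined globally. The only global
tool is Stokes' formula, which is valid on compact oriented orbifolds
(\cite{Sat}).

\end{document}
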